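\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\NN}{\mathcal{N}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{dfn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A two body problem with zero-range interaction]
{A short spectral analysis of a two body problem with zero-range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correggi, Dell'Antonio and Finco described the spectrum of a particle coupled to
a harmonic oscillator by a zero-range force in dimension one, two and three. We
derive their theorems on the negative spectrum, the essential spectrum and the
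wave operators from one elementary heat kernel estimate, the same in all three
dimensions. The argument also gives the constants in the asymptotic formulas.
It shows that their weak coupling statements in dimension two and three are
false, and yields the correct ones.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two quantum particles in $\R^d$, $d=1,2,3$, one free and the
other held by a harmonic force, which interact only when their positions
coincide. The formal Hamiltonian is
\begin{equation}\label{ham}
H_\al^\om=H_0^\om+\mbox{``}\al\,\delta(x-y)\mbox{''},\qquad
H_0^\om=-\tfrac12\Delta_x-\tfrac12\Delta_y+\tfrac12\om^2y^2-\tfrac12\om d ,
\end{equation}
with $\al\in\R$ and $\om>0$. For $d=2,3$ the parameter $\al$ is a renormalized
one, and weak coupling means $\al\to+\infty$.

The model goes back to Fermi \cite{F}. It was constructed as a self-adjoint
operator in \cite{DFT}, and its spectrum was studied by Correggi, Dell'Antonio
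and Finco \cite{CDF}. Their main result has two parts, each stated once for
every dimension. Theorems 2.5, 3.5 and 4.5 of \cite{CDF} describe the negative
eigenvalues, their number and their asymptotics. Theorems 2.7, 3.7 and 4.7 say
that the essential spectrum is $[0,+\infty)$ and that the wave operators exist
and are complete. (We refer throughout to the arXiv version.) For $d=3$, Finco,
Scandone and Teta \cite{FST} have recently obtained completeness again, from a
limiting absorption principle which uses a compactness result of \cite{CDF}.

As in \cite{CDF}, the problem is reduced to an operator $\Gamma^\la$ acting on
functions on the plane $x=y$. Our simplification is the formula
\begin{equation}\label{idea}
\Gamma^\la=f(A+\la)-g(\la)Q+O(1)\qquad\text{uniformly in }\la>0 .
\end{equation}
Here $A$ is a harmonic oscillator, $Q$ is a projection of rank one, and $f,g$
are explicit functions. The negative spectrum is read off from \eqref{idea} by
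the min-max principle. The formula replaces the Schur tests, the Fourier
representation of the quadratic form and the Rellich compactness argument of
\cite{CDF}. For the positive spectrum we localize in energy, which removes the
Schatten class interpolation and the expansions of third and fourth powers of
the resolvent. No result of \cite{CDF} or \cite{FST} is used in the proofs.

We prove every assertion of the six theorems, except for the following ones,
which we disprove and correct.
\begin{itemize}
\item For $d=3$, \cite{CDF} asserts that there is a negative eigenvalue $-E_0$
for every $\al$, that it is the only one for large $\al$, and that it is of
order $1/\al$. In fact there is no negative eigenvalue for large $\al$.
\item For $d=2$, \cite{CDF} asserts that $E_0$ is of order $1/\al$ as
$\al\to+\infty$. In fact it is of order $e^{-2\pi\al}$.
\item For $d=1$ only an endpoint changes: at the critical coupling there is
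still exactly one negative eigenvalue.
\end{itemize}

Several ingredients come from earlier work. For $d=1$, a comparison of
$\Gamma^\la$ with a function of a different oscillator is already made in
\cite{CDF}. The oscillator $A$ describes the center of mass of a tightly bound
pair. Massignan and Castin \cite{MC} and Nishida and Tan \cite{NT} use it to
approximate the couplings at which bound states appear for $d=3$, and
\eqref{idea} is a rigorous form of their picture. Our short time estimate is an
elementary instance of the comparison between Kac's transfer operator and a
Schr\"odinger semigroup (see \cite{IT}). The algebra in Theorem \ref{operator}
is the usual one for Krein's formula (see \cite{P}), and the localization in
energy is Birman's idea (see \cite[Section XI.3]{RS3}).

Section 2 contains the part of the argument which does not depend on the
dimension. Sections 3, 4 and 5 draw the consequences for $d=1,2,3$.

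\subsection{Notation}

We write $p=-i\nabla$, denote positive constants by $c$, and count eigenvalues
with multiplicity, starting from the index $0$. The index $\om$ is dropped when
$\om=1$, and $H_0^\om$ always means the free operator in \eqref{ham}. On
$L^2(\R^d)$ we use the oscillators
\[
h=\tfrac12(p^2+x^2-d),\qquad A=\tfrac14p^2+\tfrac12x^2 .
\]
Let $\Psi_0>0$ be the normalized ground state of $h$ and $Q$ the projection onto
it. The eigenvalues $0<e_0\le e_1\le\dots$ of $A$ are the numbers
$(n_1+\dots+n_d+d/2)/\sqrt2$, with integers $n_j\geq0$. Hence
\begin{equation}\label{weyl}
\NN(s):=\#\{n: e_n<s\}=\frac{(\sqrt2\,s)^d}{d!}+O(s^{d-1}),\qquad s\to\infty .
\end{equation}

For $\xi,\sigma>0$ put $S(\xi,\sigma)=e^{-\xi x^2}e^{-\sigma p^2}e^{-\xi x^2}$.
The middle factor has kernel $(4\pi\sigma)^{-d/2}e^{-|x-x'|^2/4\sigma}$, and
Mehler's formula reads
\begin{equation}\label{mehler}
\exp\Big\{-t\Big(\frac{p^2}{2m}+\frac{m\Omega^2x^2}{2}\Big)\Big\}
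=S\Big(\frac{m\Omega}{2}\tanh\frac{\Omega t}{2},\,
\frac{\sinh\Omega t}{2m\Omega}\Big).
\end{equation}
Every pair $(\xi,\sigma)$ occurs here: take $t=1$ and
$\cosh\Omega=1+4\xi\sigma$, and solve for $m$. So $S(\xi,\sigma)$ is a positive
injective contraction whose square root is trace class. Since
$|\xi\partial_\xi e^{-\xi s}|\le1$ for $s\ge0$, changing one factor at a time
gives
\begin{equation}\label{lip}
\|S(\xi,\sigma)-S(\xi',\sigma')\|\le2|\ln(\xi/\xi')|+|\ln(\sigma/\sigma')| .
\end{equation}

The operator $H_0^\om$ is a direct sum of shifted Laplacians, and its spectrum
is $[0,+\infty)$ and absolutely continuous. Its domain lies in $H^2(\R^{2d})$,
so the trace $(\PP u)(x)=u(x,x)$ is bounded from $\D(H_0^\om)$ to $L^2(\R^d)$.
For $\la>0$ let $G_\om^\la=(H_0^\om+\la)^{-1}$ and
$\G_\om^\la=(\PP G_\om^\la)^*$.

Let $k_t$ be the operator on $L^2(\R^d)$ with kernel $e^{-tH_0}(x,x;x',x')>0$.
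This is the product of the kernels of $e^{-tp^2/2}$ and $e^{-th}$. Multiplying
the two Gaussians, we get
\begin{equation}\label{kt}
k_t=w(t)\,S\Big(\frac12\tanh\frac t2,\,\frac{t\sinh t}{2(t+\sinh t)}\Big),
\qquad w(t)=\Big(\frac{e^t}{2\pi(t+\sinh t)}\Big)^{d/2}.
\end{equation}
Note that $w(t)=(4\pi t)^{-d/2}(1+O(t))$ as $t\to0$, and that $w$ is bounded
for $t\ge1$. By the semigroup property,
$(\PP e^{-sH_0})(\PP e^{-s'H_0})^*=k_{s+s'}$. In particular
$\|\PP e^{-sH_0}\|\le c(1+s^{-d/4})$, so we may take Laplace transforms in $s$
and $s'$. For $\la,\mu>0$ this gives the norm convergent integrals
\begin{equation}\label{GG}
(\la-\mu)\,\G^{\mu*}\G^\la=\int_0^\infty(e^{-\mu t}-e^{-\la t})\,k_t\,dt,
\qquad \G^{\la*}\G^\la=\int_0^\infty te^{-\la t}k_t\,dt .
\end{equation}
The second formula shows that $\G^\la$ is compact and injective.

\section{The General Case}

\subsection{Preliminary Results}

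We begin with the definition of the model. Let $U$ be the unitary dilation
$u\mapsto \mathrm{const}\cdot u(\sqrt\om\,\cdot)$, on $L^2(\R^d)$ or on
$L^2(\R^{2d})$.

\begin{dfn}[Quadratic Form $\Gamma^\la_\om$]\label{form}
Let $\la>0$. For $d=1$ and $\al\ne0$ put $\beta=-1/\al$ and
$\Gamma^\la=-K^\la$, where $K^\la=\int_0^\infty e^{-\la t}k_t\,dt$. For $d=2,3$
put $\beta=\al$ and
\begin{gather*}
\Gamma^\la[q]=\int a^\la(x)|q(x)|^2dx
+\frac12\iint G^\la(x,x;x',x')\,|q(x)-q(x')|^2dx\,dx',\\
a^\la(x)=C_d+\int_0^\infty\big(\theta(t)-e^{-\la t}m_t(x)\big)dt,\\
m_t(x)=\int k_t(x;x')\,dx',\qquad
\theta(t)=e^{-t}\big(4\pi(1-e^{-t})\big)^{-d/2},
\end{gather*}
on the domain of all $q\in L^2(\R^d)$ with $\Gamma^\la[q]<\infty$. Here $C_d$ is
a fixed real constant. For general $\om$ put
$\Gamma^\la_\om=\om^{d/2-1}U\Gamma^{\la/\om}U^*$, and
$K^\la_\om=-\Gamma^\la_\om$ if $d=1$.
\end{dfn}

These are the objects of \cite{CDF}, which are written there in the variable
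$\nu=e^{-t}$. Indeed a Gaussian integration gives
\begin{equation}\label{mt}
m_t(x)=(\pi D)^{-d/2}\exp\Big\{-\frac{(1-\nu^2)t+2(1-\nu)^2}{2D}\,x^2\Big\},
\qquad D=(1+\nu^2)t+1-\nu^2 .
\end{equation}
The value of $C_d$ only fixes the origin of $\al$ and plays no role below. The
case $d=1$, $\al=0$ is the free one, and we leave it aside in this Section.

The following estimate is the basis of all that follows.

\begin{lem}[Heat Kernel on the Plane $x=y$]\label{key}
The compact operators $r_t$ defined by
\begin{equation}\label{split}
k_t=(4\pi t)^{-d/2}e^{-tA}+\mathbf 1_{\{t>1\}}(2\pi t)^{-d/2}Q+r_t
\end{equation}
satisfy $\int_0^\infty\|r_t\|\,dt<\infty$.
\end{lem}

\begin{proof}
Let $t\le1$. By \eqref{mehler} with $m=2$ and $\Omega=1/\sqrt2$, we have
$e^{-tA}=S(\xi',\sigma')$ with both $\xi'$ and $\sigma'$ of the form
$\frac t4(1+O(t^2))$. The two arguments of $S$ in \eqref{kt} have the same form.
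So \eqref{lip} and the expansion of $w$ give $\|r_t\|\le ct^{1-d/2}$, which is
integrable because $d\le3$.

Let $t>1$. By \eqref{mehler}, $e^{-th}(x;x')\le ce^{-\xi_1(x^2+x'^2)}$ with
$\xi_1=\frac12\tanh\frac12$. The kernel of $e^{-th}-(2\pi t)^{d/2}k_t$
therefore satisfies
\[
0\le\big(1-e^{-|x-x'|^2/2t}\big)\,e^{-th}(x;x')
\le\frac ct\,|x-x'|^2e^{-\xi_1(x^2+x'^2)},
\]
and this operator has Hilbert--Schmidt norm at most $c/t$. As
$\|e^{-th}-Q\|=e^{-t}$ and $\|e^{-tA}\|=e^{-te_0}$, we get
$\|r_t\|\le ct^{-1-d/2}$.
\end{proof}

The Laplace transforms of the three terms in \eqref{split} involve
\[
f(s)=-\frac1{2\sqrt s},\quad \frac{\ln s}{4\pi},\quad \frac{\sqrt s}{4\pi}
\qquad\text{for }d=1,\,2,\,3\text{ respectively},
\]
\[
g(\la)=\int_1^\infty\frac{e^{-\la t}\,dt}{(2\pi t)^{d/2}},\qquad
W^\la=\int_0^\infty e^{-\la t}r_t\,dt .
\]
The function $f$ is increasing and concave. By Lemma \ref{key}, $W^\la$ is
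compact, uniformly bounded and norm continuous for $\la\in[0,\infty)$, the
endpoint included.

\begin{prop}[Structure of $\Gamma^\la$]\label{structure}
There is a constant $b\in\R$, equal to $0$ if $d=1$, such that for all $\la>0$
the form $\Gamma^\la[\cdot]$ is the closed form of the self-adjoint operator
\begin{equation}\label{main}
\Gamma^\la=T^\la-g(\la)Q,\qquad T^\la:=f(A+\la)+b-W^\la ,
\end{equation}
with domain $\D(f(A))$. Moreover
\begin{equation}\label{diff}
\Gamma^\la-\Gamma^\mu=\int_0^\infty(e^{-\mu t}-e^{-\la t})\,k_t\,dt
=(\la-\mu)\,\G^{\mu*}\G^\la .
\end{equation}
\end{prop}

\begin{proof}
For $d=1$ set $\theta=0$ and $C_1=0$. We claim that for every $q\in L^2(\R^d)$,
as an identity in $(-\infty,+\infty]$,
\begin{equation}\label{time}
\Gamma^\la[q]=C_d\|q\|^2+\int_0^\infty
\big(\theta(t)\|q\|^2-e^{-\la t}\langle q,k_tq\rangle\big)dt .
\end{equation}
For $d=1$ this is the definition. For $d=2,3$ it follows from
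\[
\langle q,k_tq\rangle=\int m_t|q|^2dx
-\frac12\iint k_t(x;x')|q(x)-q(x')|^2dx\,dx'
\]
and Tonelli's theorem. The latter applies because $m_t\le w(t)$ and
$\theta(t)-e^{-\la t}w(t)$ is integrable on $(0,\infty)$.

Next, for $s>0$ and a suitable constant $b$,
\[
C_d+\int_0^\infty\big(\theta(t)-(4\pi t)^{-d/2}e^{-ts}\big)dt=f(s)+b ,
\]
since the two sides have the same derivative. For $d=1$, letting $s\to\infty$
shows that $b=0$. Now insert \eqref{split} in \eqref{time} and expand $q$ in
eigenvectors of $A$. The last integrand increases with $s$, so Tonelli's theorem
applies again and gives \eqref{main}, including the equality of the form
domains. The operator domain is $\D(f(A))$ because $f(A+\la)-f(A)$ is bounded.
Finally, \eqref{diff} follows from \eqref{time} and \eqref{GG}.
\end{proof}

The Hamiltonian of \cite{DFT,CDF} is the operator with the domain and action
given below. For $d=1$ one has $K^\la_\om=\PP\G^\la_\om$, so that the boundary
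condition is the familiar $q+\al\PP u=0$. We include the proof of
self-adjointness, which is now short.

\begin{teo}[Operator $H_\al^\om$]\label{operator}
The formulas
\begin{gather*}
\D(H_\al^\om)=\big\{u=\varphi^\la+\G_\om^\la q:\ \varphi^\la\in\D(H_0^\om),\
q\in\D(\Gamma_\om^\la),\ (\beta+\Gamma_\om^\la)q=\PP\varphi^\la\big\},\\
(H_\al^\om+\la)u=(H_0^\om+\la)\varphi^\la
\end{gather*}
define a self-adjoint operator which does not depend on $\la>0$. For large $\la$
the operator $\beta+\Gamma_\om^\la$ has a bounded inverse, and
\begin{equation}\label{krein}
(H_\al^\om+\la)^{-1}
=G_\om^\la+\G_\om^\la(\beta+\Gamma_\om^\la)^{-1}\G_\om^{\la*}.
\end{equation}
Moreover
\begin{equation}\label{scaling}
H_\al^\om=\om\,UH^1_{\al'}U^*,\qquad
\al'=\al/\sqrt\om\ \ (d=1,3),\qquad \al'=\al\ \ (d=2).
\end{equation}
\end{teo}

\begin{proof}
We have $H_0^\om=\om UH_0U^*$ and $\PP U=\om^{d/4}U\PP$, hence
$\G_\om^\la=\om^{d/4-1}U\G^{\la/\om}U^*$. The substitution
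$\varphi^\la=U\varphi'$, $q=\om^{1-d/4}Uq'$ leads to the case $\om=1$, with
$\la/\om$ and $\om^{1-d/2}\beta$ in place of $\la$ and $\beta$. This gives
\eqref{scaling}, and we may assume $\om=1$.

The decomposition of $u$ is unique. Indeed, if $\G^\la q\in\D(H_0)$, then
$\langle(H_0+\la)\G^\la q,\psi\rangle=\langle q,\PP\psi\rangle=0$ for all test
functions $\psi$ supported in $\{x\ne y\}$. These are dense in $L^2$, so $q=0$.

By the resolvent identity, $u=\varphi^\mu+\G^\mu q$ with
$\varphi^\mu=\varphi^\la+(\mu-\la)G^\mu\G^\la q\in\D(H_0)$. Using \eqref{diff}
we find
\[
\PP\varphi^\mu=\PP\varphi^\la+(\Gamma^\mu-\Gamma^\la)q,\qquad
(H_0+\mu)\varphi^\mu=(H_0+\la)\varphi^\la+(\mu-\la)u .
\]
So $\la$ and $\mu$ give the same operator.

As $\la\to\infty$ we have $\|\Gamma^\la\|\to0$ if $d=1$, by \eqref{kt}, and
$\Gamma^\la\ge f(\la)-c\to+\infty$ if $d=2,3$, by \eqref{main}. Thus
$\beta+\Gamma^\la$ is boundedly invertible for large $\la$. Then $H_\al+\la$ is
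a bijection onto $L^2(\R^{2d})$ with inverse \eqref{krein}. This inverse is
bounded and symmetric, so $H_\al$ is self-adjoint.
\end{proof}

In view of \eqref{scaling}, we take $\om=1$ in all the remaining proofs.

\subsection{Spectral Analysis}

For $d=1$ the operator $\Gamma^\la$ is compact, negative and injective. For
$d=2,3$ it is bounded below and has compact resolvent, by \eqref{main}. In both
cases it has a basis of eigenvectors, with eigenvalues
$\ga_0(\la)\le\ga_1(\la)\le\dots$ given by the min-max principle
\cite[Section XIII.1]{RS4}. Put $\ell=0$ if $d=1$ and $\ell=+\infty$ if $d=2,3$.

\begin{prop}[Spectral Analysis of $\Gamma^\la$]\label{branches}
\mbox{}
\begin{itemize}
\item[(i)] $\ga_0(\la)=-g(\la)+O(1)$ for $0<\la\le1$, and
$\ga_0(\la)=f(\la)+O(1)$ for $\la\ge1$.
\item[(ii)] Each $\ga_n$ is a strictly increasing homeomorphism of $(0,\infty)$
onto $(\ga_n(0),\ell)$, where $\ga_n(0):=\lim_{\la\to0}\ga_n(\la)\ge-\infty$.
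\item[(iii)] $\ga_n(0)\to\ell$ as $n\to\infty$. Moreover
$\ga_n(0)\le f(e_n)+c$ and $\ga_{n+1}(0)\ge f(e_n)-c$ for all $n\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $\la\le1$ we have $T^\la\ge-c$ and
$\langle\Psi_0,T^\la\Psi_0\rangle\le c$, which gives the first formula. For
$\la\ge1$ both $g(\la)$ and $f(e_0+\la)-f(\la)$ are bounded, which gives the
second.

(ii) By \eqref{diff}, $\|\Gamma^\la-\Gamma^\mu\|\to0$ as $\mu\to\la$, so $\ga_n$
is continuous. If $\mu<\la$, then \eqref{diff} also gives
$\Gamma^\mu[q]<\Gamma^\la[q]$ for $q\ne0$ in the domain. Testing on the span of
the first $n+1$ eigenvectors of $\Gamma^\la$, we get $\ga_n(\mu)<\ga_n(\la)$.
The behavior as $\la\to\infty$ was found at the end of the last proof.

(iii) Let $\tau_n(\la)$ be the min-max values of $T^\la$. Since $g(\la)Q$ is
nonnegative and of rank one, $\ga_n(\la)\le\tau_n(\la)\le\ga_{n+1}(\la)$. These
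inequalities persist at $\la=0$, because
\[
\|T^\la-T^0\|\le\la f'(e_0)+\|W^\la-W^0\|\to0 .
\]
By \eqref{main}, $|\tau_n(0)-f(e_n)|\le c$. This proves the two bounds, and the
limit for $d=2,3$. For $d=1$ the operator $T^0$ is compact, so $\tau_n(0)\to0$.
\end{proof}

\begin{teo}[Negative Spectrum of $H_\al^\om$]\label{negative}
The operator $H_\al^\om$ has a finite number $N_\om(\al)$ of negative
eigenvalues $-E_0(\al,\om)\le-E_1(\al,\om)\le\dots$, and
$E_n(\al,\om)=\om E_n(\al',1)$ with $\al'$ as in \eqref{scaling}. For $E>0$ the
map $q\mapsto\G^E_\om q$ is a bijection from $\ker(\beta+\Gamma_\om^E)$ onto
$\ker(H_\al^\om+E)$. For $\om=1$,
\begin{equation}\label{count}
N_1(\al)=\#\{n:\ga_n(0)<-\beta<\ell\},\qquad \ga_n(E_n)=-\beta .
\end{equation}
If $d=2,3$ and $-\al$ is large, then
\begin{equation}\label{squeeze}
\NN\big(f^{-1}(|\al|-c)\big)\le N_1(\al)\le1+\NN\big(f^{-1}(|\al|+c)\big),
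\qquad f(E_0)=|\al|+O(1).
\end{equation}
\end{teo}

\begin{proof}
Choose $\la=E$ in Theorem \ref{operator}. Then $(H_\al+E)u=0$ if and only if
$\varphi^E=0$, that is, $u=\G^Eq$ with $(\beta+\Gamma^E)q=0$. As $\G^E$ is
injective, the multiplicity of $-E$ is $\#\{n:\ga_n(E)=-\beta\}$. Now
Proposition \ref{branches}(ii) gives \eqref{count}, and (iii) gives the
finiteness of $N_1(\al)$ and the bounds on it. If $d=2,3$ and $\al\to-\infty$,
then $E_0\to\infty$ by (ii), and $f(E_0)=|\al|+O(1)$ by (i).
\end{proof}

For the positive spectrum we use two standard facts. Let $H,H'$ be self-adjoint
and let $J$ be bounded, with $J\D(H')\subset\D(H)$. If $HJ-JH'$ extends to a
trace class operator, then $e^{itH}Je^{-itH'}P_{\rm ac}(H')$ has strong limits
as $t\to\pm\infty$ (Pearson's theorem, \cite[Theorem XI.7]{RS3}). If the wave
operators exist for both pairs $(H,H')$ and $(H',H)$, then they are complete
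\cite[Section XI.3]{RS3}.

\begin{teo}[Positive Spectrum of $H_\al^\om$]\label{positive}
For $d=1,2,3$ and all $\al$ and $\om$ one has
$\sigma_{\rm ess}(H_\al^\om)=[0,+\infty)$, and the wave operators
$\Omega_\pm(H_\al^\om,H_0^\om)$ exist and are complete.
\end{teo}

\begin{proof}
Write $H=H_\al$, fix a large $\la$ and let $R=(H+\la)^{-1}$. By \eqref{krein}
and the compactness of $\G^\la$, the difference $R-G^\la$ is compact. By Weyl's
theorem, $H$ and $H_0$ then have the same essential spectrum. Let
$\chi\in C_0^\infty(\R)$ be real. Approximating $z\mapsto\chi(1/z-\la)$ by
polynomials, we see that $\chi(H)-\chi(H_0)$ is compact too.

The operator $V=\PP e^{-H_0/2}$ is trace class, because $VV^*=k_1$ has a trace
class square root by \eqref{kt}. Hence $\PP\chi(H_0)=Ve^{H_0/2}\chi(H_0)$ is
trace class. Put $J=\chi(H)\chi(H_0)$ and $\tilde\chi(s)=(s+\la)\chi(s)$. Then
\[
HJ-JH_0=\tilde\chi(H)(G^\la-R)\tilde\chi(H_0)
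=-\tilde\chi(H)\,\G^\la(\beta+\Gamma^\la)^{-1}\,\PP\chi(H_0)
\]
is trace class, and Pearson's theorem applies to $(H,H_0,J)$.

The operator $J-\chi(H_0)^2$ is compact, and $e^{-itH_0}P_{\rm ac}(H_0)\to0$
weakly. So $e^{itH}e^{-itH_0}\chi(H_0)^2P_{\rm ac}(H_0)$ has strong limits as
$t\to\pm\infty$. Since $\chi$ is arbitrary, $\Omega_\pm(H,H_0)$ exist. Likewise
$H_0J^*-J^*H$ is trace class and $J^*-\chi(H)^2$ is compact, so
$\Omega_\pm(H_0,H)$ exist.
\end{proof}

\section{The One-dimensional Case}

It remains to insert $f$ and $g$ in Theorem \ref{negative}. For $d=1$ we have
$g(\la)=(2\la)^{-1/2}+O(1)$ as $\la\to0$.

\begin{teo}[Negative Spectrum for $d=1$]
If $\al\ge0$, then $N_\om(\al)=0$. If $\al<0$, then $1\le N_\om(\al)<\infty$ and
$E_n(\al,\om)=\om E_n(\al/\sqrt\om,1)$. The eigenvectors are
$u_n=\G_\om^{E_n}q_n$, where $q_n+\al K_\om^{E_n}q_n=0$, and $u_n$ determines
$q_n$. For fixed $\om$ there is $\al_0>0$ such that $N_\om(\al)=1$ for
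$-\al_0\le\al<0$ and $N_\om(\al)>1$ for $\al<-\al_0$. Moreover
\[
E_0(\al,\om)=\tfrac12\al^2+O(|\al|^3),\qquad \al\to0^- .
\]
\end{teo}

\begin{proof}
The case $\al=0$ is trivial. Otherwise \eqref{count} reads
$N_1(\al)=\#\{n:\ga_n(0)<1/\al<0\}$. By Proposition \ref{branches},
$\ga_0(0)=-\infty<\ga_1(0)<0$. This gives the claims on $N_1$, with
$\al_0=1/|\ga_1(0)|$. As $\al\to0^-$, the equation $\ga_0(E_0)=1/\al$ forces
$E_0\to0$, and becomes $(2E_0)^{-1/2}=|\al|^{-1}+O(1)$. The rest is in Theorem
\ref{negative}.
\end{proof}

\section{The Two-dimensional Case}

For $d=2$ we have $g(\la)=\frac1{2\pi}\ln\frac1\la+O(1)$ as $\la\to0$.

\begin{teo}[Negative Spectrum for $d=2$]
For every $\al$ one has $1\le N_\om(\al)<\infty$ and
$E_n(\al,\om)=\om E_n(\al,1)$. The eigenvectors are $\G_\om^{E_n}q_n$, where
$(\al+\Gamma_\om^{E_n})q_n=0$. There is $\al_0\in\R$ such that $N_\om(\al)=1$ if
and only if $\al\ge\al_0$. For fixed $\om$,
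\begin{gather*}
\ln N_\om(\al)=8\pi|\al|+O(1),\qquad \ln E_0=4\pi|\al|+O(1),
\qquad\al\to-\infty,\\
\ln E_0=-2\pi\al+O(1),\qquad\al\to+\infty .
\end{gather*}
\end{teo}

\begin{proof}
Again $\ga_0(0)=-\infty<\ga_1(0)$, so \eqref{count} gives $N_1\ge1$ and
$\al_0=-\ga_1(0)$. The formulas for $\al\to-\infty$ follow from \eqref{squeeze}
and \eqref{weyl}, with $f^{-1}(z)=e^{4\pi z}$. As $\al\to+\infty$, the equation
$\ga_0(E_0)=-\al$ forces $E_0\to0$, and becomes $g(E_0)=\al+O(1)$. The rest is
in Theorem \ref{negative}.
\end{proof}

The order $1/\al$ stated in \cite{CDF} comes from taking $\ga_0(\la)$ to diverge
like $-1/\la$. The divergence is only logarithmic.

\section{The Three-dimensional Case}

For $d=3$ the integral $g(0)$ is finite.

\begin{teo}[Negative Spectrum for $d=3$]
For every $\al$ one has $N_\om(\al)<\infty$ and
$E_n(\al,\om)=\om E_n(\al/\sqrt\om,1)$. The eigenvectors are $\G_\om^{E_n}q_n$,
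where $(\al+\Gamma_\om^{E_n})q_n=0$. For fixed $\om$ there are real numbers
$\al_0<\al_*$ such that $N_\om(\al)=0$ for $\al\ge\al_*$, $N_\om(\al)=1$ for
$\al_0\le\al<\al_*$, and $N_\om(\al)>1$ for $\al<\al_0$. As $\al\to-\infty$,
\[
N_\om(\al)=\frac{\sqrt2}{3}\,\frac{(4\pi\al)^6}{\om^3}+O(|\al|^5),\qquad
E_0=(4\pi\al)^2+O(|\al|).
\]
\end{teo}

\begin{proof}
The first two sentences are in Theorem \ref{negative}. The asymptotics follow
from \eqref{squeeze} and \eqref{weyl}, with $f^{-1}(z)=(4\pi z)^2$. By
Proposition \ref{branches}(i), $\ga_0(0)$ is finite. So \eqref{count} gives the
values of $N_1$, with $\al_*=-\ga_0(0)$ and $\al_0=-\ga_1(0)$.

The inequality $\al_0<\al_*$ follows by the usual Perron--Frobenius argument.
The operator $\Gamma^0:=T^0-g(0)Q$ has compact resolvent and commutes with
complex conjugation. Its eigenvalues are the $\ga_n(0)$, because
$\|\Gamma^\la-\Gamma^0\|\to0$. If $\ga_0(0)=\ga_1(0)$, it has a real ground
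state $q\perp\Psi_0$, and $q$ must change sign. By \eqref{time}, $|q|$ is in the
form domain and
\[
\Gamma^\la[q]-\Gamma^\la[|q|]=\int_0^\infty e^{-\la t}
\big(\langle|q|,k_t|q|\rangle-\langle q,k_tq\rangle\big)dt .
\]
Since $k_t(x;x')>0$, the right side is positive and increases as $\la$
decreases. Thus $\Gamma^0[|q|]<\Gamma^0[q]$, a contradiction.
\end{proof}

The absence of negative eigenvalues for large $\al$ contradicts
\cite[Theorem 4.5]{CDF}, so we add a check which does not use Lemma \ref{key}.
By Definition \ref{form} and \eqref{mt}, for all $\la>0$,
\[
\Gamma^\la\ge\inf_x a^\la(x)\ge
C_3+\int_0^\infty\big(\theta(t)-(\pi D)^{-3/2}\big)dt .
\]
The integrand is $O(t^{-1/2})$ at $0$ and $O(t^{-3/2})$ at infinity, so the
bound is finite. Hence $\ga_0(\la)$ does not tend to $-\infty$ as $\la\to0$,
contrary to \cite[Proposition 4.4]{CDF}.

\section{Conclusions and Perspectives}

The negative spectrum of \eqref{ham} is governed by the two regimes of Lemma
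\ref{key}. For short times the particles move as one body of mass two, and this
determines the number and the depth of the bound states at strong coupling. For
long times the oscillator rests in its ground state while the other particle
diffuses. Arbitrarily weak attraction then binds exactly when
$\int_1^\infty t^{-d/2}dt$ diverges, that is, for $d=1,2$.

We have not revisited the limit $\om\to\infty$ of the one-dimensional ground
state \cite[Proposition 2.6]{CDF}. The trace class method also says nothing
about embedded eigenvalues or singular continuous spectrum; for $d=3$ these
questions are treated in \cite{FST}.

\end{document}
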